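# Canonical tree-decompositions with nearly minimal essential parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every finite graph has a canonical tree-decomposition of adhesion $<k$ that efficiently distinguishes its $k$-blocks and its tangles of order $k$. We show that it can be chosen so that each part containing a $k$-block has at most $2k^3$ times as many vertices outside that block as are needed in the best tree-decomposition of adhesion $<k$, canonical or not. The analogous statement holds for tangles, and no factor below $2k-6$ will do. We also give sharp bounds on the number of inessential parts that a canonical tree-decomposition needs.

## Introduction

A *$k$-block* of a graph is a maximal set of at least $k$ vertices that is not split by any separation of order $<k$. A *tangle* of order $k$, in the sense of Robertson and Seymour [13], describes a highly connected region less directly, by saying on which side of each such separation it lies. Both are instances of *$k$-profiles*. Carmesin, Diestel, Hamann and Hundertmark [3] proved that all the $k$-profiles of a graph can be distinguished by one tree-decomposition of adhesion $<k$ that is *canonical*, that is, invariant under the automorphisms of the graph.

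In [4] the same authors asked how economical such a decomposition can be. A part is *essential* if one of the profiles to be distinguished lives in it. They showed that two of their algorithms distinguish $p$ profiles with at most $p-1$ inessential parts, and that one inessential part suffices in a $(k-1)$-connected graph. They also showed that the part containing a 'well separated' $k$-block can be made free of *junk*, meaning vertices outside the block.

Carmesin and Gollin [5] extended the last result to every $k$-block that is a part of some tree-decomposition of adhesion $<k$, and Albrechtsen [2] gave a shorter proof. Their theorem says nothing about a block that needs even one vertex of junk, or about tangles not induced by blocks. Following work of Erde [6], Albrechtsen [1] showed that each essential part can be made smallest among the parts that are home to its tangle and to no other. Those decompositions, however, are not canonical.

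Our main result, Theorem 3.1, bounds the junk in every essential part of a canonical decomposition. For all $k$-profiles simultaneously, it is at most $2k^3$ times the least amount that any tree-decomposition of adhesion $<k$ achieves for that profile alone. The theorem of Carmesin and Gollin is the case in which this least amount is zero. In $(k-1)$-connected graphs the factor drops to $4k$, which is best possible up to a constant.

Section 1 translates profiles into the language of vertex sets. In Section 2 we improve the bounds of [4] on the number of inessential parts. One such part suffices in every graph. If the profiles are to be distinguished efficiently, we obtain a sharp bound in terms of $p$, $k$ and the connectivity of the graph. Section 3 proves the main theorem.

Throughout, $G=(V,E)$ is a finite graph and $k$ is a positive integer.

## 1. Profiles and the parts they inhabit

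We use the terminology of [3]. Separations are ordered by $(A,B)\le(C,D)$ if $A\subseteq C$ and $B\supseteq D$. We write $a^*$ for the inverse of a separation $a$, and $|a|$ for its order. The supremum $(A\cup C,B\cap D)$ and the infimum $(A\cap C,B\cup D)$ of $a=(A,B)$ and $b=(C,D)$ satisfy
$$|a\vee b|+|a\wedge b|=|a|+|b|.\tag{1}$$

A *$k$-profile* is a set $P$ consisting of exactly one of $a,a^*$ for each separation $a$ of order $<k$, subject to two conditions: if $b\le a\in P$ then $b^*\notin P$, and if $a,b\in P$ then $(a\vee b)^*\notin P$. Thus, among the separations of order $<k$, the set $P$ is closed downwards and under suprema. It contains no separation of the form $(V,S)$. The profile of a $k$-block $X$ consists of the separations $(A,B)$ of order $<k$ with $X\subseteq B$.

A separation *distinguishes* two profiles if they orient it differently, and does so *efficiently* if it has least order among those that do. A $k$-profile orients the edges of a tree-decomposition $(T,\mathcal V)$ of adhesion $<k$ towards a unique node $t$. It is said to *inhabit* $t$ and $V_t$. The edges that distinguish two profiles are those on the path between their nodes.

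We call $(T,\mathcal V)$ *canonical* if $\operatorname{Aut}(G)$ acts on $T$ so that $V_{gt}=gV_t$ for all $g$ and $t$. By fixing such a decomposition for one graph in each isomorphism class, one obtains an assignment that commutes with isomorphisms. The one result we take from the literature is the following.

**Theorem 1.1** ([3, Theorems 2.2 and 4.4]). *$G$ has a canonical tree-decomposition of adhesion $<k$ that efficiently distinguishes every two $k$-profiles of $G$.*

For $C\subseteq V$ let $N(C)$ be the set of neighbours of $C$ outside $C$, and put
$$N[C]=C\cup N(C),\qquad d(C)=|N(C)|,\qquad s(C)=(N[C],V\setminus C).$$
Every separation $(A,B)$ satisfies $N(A\setminus B)\subseteq A\cap B$. Hence (1), applied to $s(C)$ and either $s(D)$ or $s(D)^*$, gives
$$d(C\cap D)+d(C\cup D)\le d(C)+d(D),\tag{2}$$
$$d(C\setminus N[D])+d(D\setminus N[C])\le d(C)+d(D).\tag{3}$$

Given a $k$-profile $P$, call $C$ *small* (for $P$) if $s(C)\in P$. The empty set is small, and so is $A\setminus B$ for every $(A,B)\in P$. Since $s(C\cup D)=s(C)\vee s(D)$, the profile axioms yield the following rule, which we use without further mention.

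> *A set with fewer than $k$ neighbours is small if it is a subset of a small set, or a union of two small sets.*

In particular, a set $C$ with $d(C)<k$ is small if and only if all the components of $G[C]$ are small. We identify components with their vertex sets.

The *core* $X(P)$ of $P$ is the set of vertices that lie in no small set. If $P$ is the profile of a $k$-block, then $X(P)$ is that block, by its maximality. The core of a tangle may be empty.

A *hull* of $P$ is a set $W\subseteq V$ such that every component of $G-W$ is small. The hulls are exactly the parts that $P$ inhabits in tree-decompositions of adhesion $<k$. Indeed, every component outside such a part is a component of $G[A\setminus B]$ for some $(A,B)\in P$. Conversely, a hull $W$ is the central part of the star-decomposition whose leaf parts are the sets $N[C]$ for the components $C$ of $G-W$.

Every hull $W$ contains $X(P)$, and we call $W\setminus X(P)$ its *junk*. The unavoidable amount of junk is
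$$j(P)=\min\{\,|W\setminus X(P)| : W\text{ is a hull of }P\,\}.$$

## 2. Removing inessential parts

Let $\mathcal P$ be a set of $p\ge1$ $k$-profiles of $G$. In this section a part is *essential* if a profile in $\mathcal P$ inhabits it, and 'canonical' refers to the automorphisms of $G$ that map $\mathcal P$ to itself.

The bounds in [4, Theorem 2.2] are sharp for the algorithms considered there. One can do better by contracting edges of the decomposition tree afterwards, a whole orbit at a time. The resulting bound is
$$\iota(p,m)=\sum_{i=1}^{m-1}\Big\lfloor \frac p{2^i}\Big\rfloor+\min\Big\{1,\Big\lfloor \frac p{2^m}\Big\rfloor\Big\}.$$
This is at most $(1-2^{1-m})p+1$. It is also at most $p-1$, with equality only if $p$ is a power of $2$ not exceeding $2^m$.

**Lemma 2.1.** *Let a group $\Gamma$ act on a finite tree $T$, preserving a weighting of its edges and a set of $p\ge1$ 'essential' nodes. Assume that at most $m\ge1$ different weights occur on paths between essential nodes. Then a $\Gamma$-invariant set of edges can be contracted so that*

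1. *every path between two essential nodes keeps one of its lightest edges;*
2. *at most $\iota(p,m)$ nodes of the new tree contain no essential node.*

*Proof.* Contract a maximal invariant set of edges subject to the first condition, and call the new tree $T$ again. It still has $p$ essential nodes. We claim:
$$\textit{If $e$ is a heaviest edge at an inessential node $t$, then its orbit contains another edge at $t$.}\tag{4}$$
Suppose not. A path between essential nodes that contains an edge $ge$ has $gt$ as an inner node. Its other edge at $gt$ is no heavier than $ge$ and lies outside the orbit of $e$. So this orbit could be contracted too, a contradiction.

By (4) all leaves are essential, so at most $m$ weights occur in $T$. The centre of $T$ is a node or an edge, and is fixed by $\Gamma$. Every node other than a central node has a *parent edge*: its first edge towards the centre, or the central edge itself. Its other edges lead to its *children*. As $\Gamma$ preserves distances from the centre, the parent edge of $t$ shares its orbit with no other edge at $t$. By (4), the parent edge of an inessential node is therefore not among its heaviest edges.

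Give the essential nodes *height* $0$. Let the height of an inessential node be one more than the greatest height of a child joined to it by one of its heaviest edges. Heights are $\Gamma$-invariant, so by (4) every node of height $i\ge1$ has at least two children of height $i-1$. By induction, at most $\lfloor p/2^i\rfloor$ nodes have height $i$.

From a node of height $i\geq 1$ there descends a path of $i$ edges with strictly increasing weights. The node's parent edge, if it has one, is lighter still. Hence $i\le m$, and only a central node can have height $m$. Summing over $i$ gives $\iota(p,m)$. ∎

**Theorem 2.2.**

*(i) $G$ has a canonical tree-decomposition of adhesion $<k$ that distinguishes $\mathcal P$ and has at most one inessential part.*

*(ii) If $G$ is $\kappa$-connected, where $0\le\kappa<k$, then $G$ has a canonical tree-decomposition of adhesion $<k$ that distinguishes $\mathcal P$ efficiently and has at most $\iota(p,k-\kappa)$ inessential parts.*

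*Proof.* Apply Lemma 2.1 to the decomposition from Theorem 1.1, merging parts along contracted edges. The remaining edges induce the same separations as before. For (i), give all edges the same weight and note that $\iota(p,1)\le1$. For (ii), weight each edge by the order of its separation. An edge on a path between essential nodes distinguishes two profiles. Its separation is therefore proper, and has order between $\kappa$ and $k-1$. ∎

Both bounds are attained, for all $k$ and $\kappa$, however the decomposition is constructed.

**Example 1.** Let $m=k-\kappa$ and $q\ge3$. Let $T_0$ be the rooted tree whose root has $q$ children, whose other inner nodes have two children, and whose leaves have depth $m$. Replace the root by $\kappa$ vertices, every other inner node by one vertex, and every leaf by $k$ vertices. Join two vertices if their nodes are equal or one is an ancestor of the other.

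This graph is $\kappa$-connected. Its maximal cliques correspond to the $p=q2^{m-1}$ leaves and are $k$-blocks. Let $\mathcal P$ be the set of their profiles. The automorphism group is transitive on $\mathcal P$, but no tree with at least three nodes is vertex-transitive. So an inessential part is needed in (i).

Now consider a canonical tree-decomposition as in (ii). Let $t$ be an inner node of $T_0$, and let $S_t$ be the set of vertices replacing $t$ and its ancestors. Then $|S_t|<k$, and $G-S_t$ has at least three components, among them one component $U_c$ for each child $c$ of $t$.

Take two children $c,c'$ of $t$ and a block below each. These blocks intersect in $S_t$, so a separation distinguishing them efficiently has separator $S_t$. If each of its sides contained a component other than $U_c$ and $U_{c'}$, it would cross its image under an automorphism that swaps $U_c$ with $U_{c'}$ and fixes all other vertices. Hence the decomposition induces $s(U_c)$ or $s(U_{c'})$, and by symmetry it induces both.

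It thus has a different edge for every non-root node of $T_0$. So it has at least $|T_0|-p=1+q(2^{m-1}-1)=\iota(p,m)$ inessential parts.

## 3. Shrinking the essential parts

We now turn to the junk. Removing it from the essential parts creates new inessential parts, so the decompositions in this section differ from those in Section 2.

The theorem of Carmesin and Gollin shows that symmetry forces no junk when $j(P)=0$. In general it can force a good deal.

**Example 2.** Let $k\ge4$, and let $n\ge k$ be a multiple of $k-3$. Take a complete graph on $X=\{x_1,\dots,x_n\}$ and a disjoint cycle $v_1\dots v_{2n}$, and join each $x_i$ to $v_{2i-1}$ and $v_{2i}$. Then $X$ is a $k$-block; let $P$ be its profile. Adding to $X$ the vertices $v_{2i}$ with $i$ divisible by $k-3$ gives a hull, so $j(P)\le n/(k-3)$.

The set $X$ itself is not a hull, since the cycle has $n\ge k$ neighbours. The automorphisms fixing $X$ as a set are transitive on the cycle. Hence in every canonical tree-decomposition of adhesion $<k$, the part containing $X$ contains the entire cycle. Its junk has size $2n\ge(2k-6)\,j(P)$.

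Our main result is that the loss is never worse than polynomial in $k$.

**Theorem 3.1.** *Let $G$ be $\kappa$-connected, where $0\le\kappa<k$. Put $m=k-\kappa$ and $c=m\cdot\min\{m+1,k\}$. Then $G$ has a canonical tree-decomposition of adhesion $<k$ that efficiently distinguishes all its $k$-profiles, and in which the part $V_t$ inhabited by any $k$-profile $P$ satisfies*
$$|V_t\setminus X(P)|\ \le\ 2kc\cdot j(P)\ \le\ 2k^3\,j(P).$$

With $\kappa=0$ this applies to every finite graph. If a $k$-block is a part of some tree-decomposition of adhesion $<k$, its profile has $j(P)=0$, and we recover [5, Theorem 1].

The proof has three steps. We first average over all the smallest hulls of $P$ to obtain a canonical set that is nearly a hull. We then adjust this set to fit the decomposition from Theorem 1.1, and finally extract a hull from it.

Fix a $k$-profile $P$ with core $X$. 'Small' and 'hull' refer to $P$ unless stated otherwise. We call an object associated with $P$ *canonical* if it is defined without arbitrary choices, so that every automorphism $g$ maps it to the corresponding object for $gP$.

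For $S\subseteq V$, let the *rank* $r(S)$ be the least value of $d(C)$ over the small sets $C\supseteq S$, or $k$ if there are none. Rank is monotone, and $r(\emptyset)=0$. A non-empty small set $C$ satisfies $N[C]\ne V$, so every non-empty set has rank at least $\kappa$.

If $r(S)<k$, let the *closure* $\overline S$ be the union of all small sets $C\supseteq S$ with $d(C)=r(S)$. These notions are close to the tangle matroid of [13] and the important separators of Marx [12].

**Lemma 3.2.** *Let $r(S)<k$.*

*(i) $\overline S$ is small, $d(\overline S)=r(S)$, and every small set properly containing $\overline S$ has more than $r(S)$ neighbours.*

*(ii) If $S'\subseteq\overline S$ then $\overline{S'}\subseteq\overline S$, with equality if $r(S')=r(S)$.*

*Proof.* Let $C$ and $D$ be small sets containing $S$, with $d(C)=r(S)$. Then $d(C\cap D)\ge r(S)$. By (2) we have $d(C\cup D)\le d(D)$, so $C\cup D$ is small. Hence the sets whose union defines $\overline S$ are closed under unions, which gives (i).

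For (ii), apply the same argument to $S'$, with $C=\overline{S'}$ and $D=\overline S$. It shows that $\overline{S'}\cup\overline S$ is small with at most $r(S)$ neighbours, so it equals $\overline S$ by (i). If $r(S')=r(S)$, then $\overline S$ is one of the sets whose union is $\overline{S'}$. ∎

Symmetrizing a hitting set by averaging is the idea behind results of Klyachko and Luneva [9] and of Klyachko and Terekhov [10]. Their bounds depend on the size of the sets to be hit. We have to hit the connected sets of rank $k$, and even the minimal ones among these can be arbitrarily large. We therefore grow balls, as in the region-growing method for multicuts [7], but measure them by their rank, which can increase only a few times.

**Lemma 3.3.** *There is a canonical set $Y\subseteq V\setminus X$ with $|Y|\le c\cdot j(P)$ such that every component of $G-(X\cup Y)$ has rank $<k$.*

*Proof.* Let $\mathcal W$ be the set of hulls of minimum size, and let $n=|\mathcal W|$. For $u\in V\setminus X$, let $n_u$ be the number of $W\in\mathcal W$ containing $u$. Then $\sum_u n_u=n\,j(P)$.

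For $w\in V$, let $\delta_u(w)$ be the number of $W\in\mathcal W$ such that $u\notin W$ and the component of $G-W$ containing $u$ does not contain $w$. For an integer $\ell$ put
$$S_u(\ell)=\{w\in V:\delta_u(w)\le\ell\}.$$
This set is empty for $\ell<0$ and contains $u$ for $\ell\ge0$. We first show that
$$r\big(S_u(\ell-n_u)\big)<k\quad\text{for all }\ell<n/m.\tag{5}$$

Suppose that $S_u(\ell-n_u)$ has rank $k$. Start with $S=\{u\}$, which has rank at least $\kappa$. As long as $r(S)<k$, add to $S$ a vertex of $S_u(\ell-n_u)\setminus\overline S$. By Lemma 3.2(ii), each such vertex raises the rank. After at most $m$ additions, $S$ lies in no small set.

For each of the $n-n_u$ hulls $W\in\mathcal W$ that avoid $u$, the component of $G-W$ containing $u$ is small, so it misses one of the added vertices. Therefore $n-n_u\le m(\ell-n_u)$, and hence $n\le m\ell$. This proves (5).

Now let
$$Y_\ell=\{u\in V\setminus X:\ r(S_u(\ell-n_u))<r(S_u(\ell))\}.$$
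The function $\ell\mapsto r(S_u(\ell))$ is non-decreasing, with values in $\{0\}\cup\{\kappa,\dots,k\}$. So it increases at most $\min\{m+1,k\}$ times, and each increase puts $u$ into $Y_\ell$ for $n_u$ values of $\ell$. Thus
$$\sum_\ell|Y_\ell|\le\min\{m+1,k\}\cdot n\,j(P).$$
There are at least $n/m$ integers $\ell$ with $0\le\ell<n/m$, so one of them satisfies $|Y_\ell|\le c\cdot j(P)$. Take the least such $\ell$, and let $Y=Y_\ell$.

For $u\notin X\cup Y$, the sets $S_u(\ell-n_u)\subseteq S_u(\ell)$ have the same rank, which is less than $k$ by (5). They therefore have the same closure $F_u$, and $u\in F_u$.

Let $u,v\notin X\cup Y$ be adjacent. Every hull counted by $\delta_u(w)$ either contains $v$ or is counted by $\delta_v(w)$. So $\delta_u(w)\le\delta_v(w)+n_v$ for all $w$, and hence $S_v(\ell-n_v)\subseteq S_u(\ell)$. Taking closures gives $F_v\subseteq F_u$, and by symmetry $F_u=F_v$. Thus every component of $G-(X\cup Y)$ lies in a single small set $F_u$. ∎

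The set $X\cup Y$ need not be a hull, since a set of rank $<k$ can have many neighbours. The closures of the components have few neighbours, but they may overlap. The next lemma disentangles them, using the uncrossing argument familiar from Gomory–Hu trees [8] and isolating cuts [11].

**Lemma 3.4.** *Let $U\subseteq V$ be such that every vertex outside $U$ lies in a small set $D$ with $N(D)\subseteq U$. Then $U$ contains a hull that is determined canonically by $P$ and $U$.*

*Proof.* Call a small set $D$ *admissible* if $N(D)\subseteq U$. For such a set $D$, every component of $G-U$ either lies in $D$ or avoids $N[D]$. For each component $K$ of $G-U$, choose an admissible set $D_K\supseteq K$ with $d(D_K)$ minimum and, subject to this, with $|D_K|$ minimum.

Consider any such choices for components $K$ and $L$. Each of the sets
$$D_K\cap D_L,\qquad D_K\cup D_L,\qquad D_K\setminus N[D_L],\qquad D_L\setminus N[D_K]$$
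has all its neighbours in $U$, so it is admissible if it has fewer than $k$ of them. Hence any of these sets that contains $K$ has at least $d(D_K)$ neighbours, and likewise for $L$.

If $L\subseteq D_K$, then $d(D_K\cap D_L)\ge d(D_L)$ and $d(D_K\cup D_L)\ge d(D_K)$. By (2) both are equalities, so $D_L\subseteq D_K$ by the minimality of $|D_L|$. With $K=L$, this shows that $D_K$ is unique.

If $L\not\subseteq D_K$ and $K\not\subseteq D_L$, then $K\subseteq D_K\setminus N[D_L]$ and $L\subseteq D_L\setminus N[D_K]$. In the same way, (3) gives $D_K\cap N[D_L]=\emptyset$.

The maximal sets among the $D_K$ are thus disjoint and pairwise non-adjacent, and they cover $V\setminus U$. The complement of their union is the required hull. ∎

We now bring in the other profiles. Take the decomposition from Theorem 1.1, and contract every edge that does not efficiently distinguish any two $k$-profiles. The resulting decomposition $(T,\mathcal V)$ still satisfies Theorem 1.1.

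Let $t$ be the node that $P$ inhabits, and let $(A_i,B_i)\in P$, for $i\in I$, be the separations induced by the edges at $t$. Put $Z_i=A_i\setminus B_i$ and $Z=\bigcup_i Z_i=V\setminus V_t$. The sets $Z_i$ are small, disjoint and pairwise non-adjacent. In particular, $X\cap Z=\emptyset$.

The first part of the next lemma is the well-known tightness of efficient separations. The second is a shifting argument of the kind used in [1, 6].

**Lemma 3.5.**

*(i) Each $G[Z_i]$ has a component $K_i$ with $N(K_i)=N(Z_i)=A_i\cap B_i$.*

*(ii) Let $F$ be the closure of some set, and let $I'\subseteq I$ be such that $Z_i\not\subseteq F$ for all $i\in I'$. Then $F\setminus\bigcup_{i\in I'}N[Z_i]$ is small and has at most $d(F)$ neighbours.*

*Proof.* The edge inducing $(A_i,B_i)$ efficiently distinguishes two profiles. Let $Q_i$ be the one that contains $(B_i,A_i)$. This edge has least order on the path between the nodes of the two profiles, and that path includes the path from the node of $Q_i$ to $t$. Since $(T,\mathcal V)$ distinguishes $P$ from $Q_i$ efficiently, so does $(A_i,B_i)$.

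(i) The set $Z_i$ is not small for $Q_i$, because $s(Z_i)\vee(B_i,A_i)=(V,A_i\cap B_i)$. So some component $K_i$ of $G[Z_i]$ is not small for $Q_i$ either. Then $s(K_i)$ distinguishes $P$ from $Q_i$, which gives $d(K_i)\ge|A_i\cap B_i|$. As $N(K_i)\subseteq N(Z_i)\subseteq A_i\cap B_i$, these three sets coincide. In particular, $s(Z_i)=(A_i,B_i)$.

(ii) Let $a\in Q_i$. If $a^*\wedge s(Z_i)$ had order less than $d(Z_i)$, it would lie in $P$, while its inverse $a\vee s(Z_i)^*$ would lie in $Q_i$. This would contradict efficiency. So by (1),
$$|a^*\vee s(Z_i)|\le|a|\quad\text{for all }a\in Q_i.\tag{6}$$

Let $i\in I'$. If $s(F)^*\in Q_i$, then (6) gives $d(F\cup Z_i)\le d(F)$, contrary to Lemma 3.2(i). Hence $F$ is small for $Q_i$, and so is every $D\subseteq F$ with $d(D)<k$. For such a set $D$, applying (6) to $a=s(D)$ gives
$$d(D\setminus N[Z_i])\le|s(D)\wedge s(Z_i)^*|\le d(D).$$
We can therefore delete the sets $N[Z_i]$ from $F$ one by one without increasing the number of neighbours. ∎

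**Lemma 3.6.** *There is a canonical hull $W\subseteq V_t$ with $|W\setminus X|\le 2kc\cdot j(P)$.*

*Proof.* Let $Y$ be given by Lemma 3.3. Call a component of $G-(X\cup Y)$ a *region* if it is not contained in $Z$, and let $\mathcal F$ be the set of closures of regions. Let $I_1$ be the set of $i\in I$ such that $Z_i$ meets $Y$, and let $I_0=I\setminus I_1$. For $F\in\mathcal F$ put
$$F'=F\setminus\bigcup\{N[Z_i]: i\in I_0,\ Z_i\not\subseteq F\},\qquad F''=F\setminus\bigcup\{N[Z_i]: i\in I,\ Z_i\not\subseteq F\}.$$
By Lemma 3.5(ii), both sets are small and have at most $d(F)$ neighbours. We shall apply Lemma 3.4 to the canonical set
$$U=X\cup(Y\setminus Z)\cup\bigcup_{i\in I_1}N(Z_i)\cup\bigcup_{F\in\mathcal F}N(F'').$$
Every $F''$ either contains $Z_i$ or avoids $N[Z_i]$, so $N(F'')$ avoids $Z$. Therefore $U\subseteq V_t$.

We first show that
$$\textit{every region $R$ with closure $F$ lies in $F'$.}\tag{7}$$
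Suppose that $R$ meets $N[Z_i]$, where $i\in I_0$. As $R$ is connected and not contained in $Z_i$, it meets $N(Z_i)=N(K_i)$. Since $K_i$ avoids $X\cup Y$, we get $K_i\subseteq R\subseteq F$. Then $N(F\cup Z_i)\subseteq N(F)$, so $Z_i\subseteq F$ by Lemma 3.2(i). This proves (7).

To check the premise of Lemma 3.4, let $v\notin U$. If $v\in Z_i$ with $i\in I_1$, we take $D=Z_i$. Otherwise $v$ lies in no $N[Z_i]$ with $i\in I_1$, and it lies in some component $R$ of $G-(X\cup Y)$. If $R$ is a region with closure $F$, then $v\in F''$ by (7), and we take $D=F''$. If $R$ is not a region, it is a component of $G[Z_i]$ for some $i\in I_0$. Then $R$ is small and $N(R)\subseteq(X\cup Y)\setminus Z\subseteq U$, so we take $D=R$.

Thus $U$ contains a canonical hull $W$. It remains to show that $|U\setminus X|\le2k|Y|$.

For each $F\in\mathcal F$, pick a region $R_F$ with closure $F$. We have $d(F')\le d(F)\le d(R_F)$, because $R_F$ is either small or has at least $k$ neighbours. By (7), we also have $N(R_F)\subseteq N[F']$. Hence
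$$|N(F')\setminus N(R_F)|\le|N(R_F)\setminus N(F')|\le|N(R_F)\cap F|.\tag{8}$$
As $F$ avoids $X$, the set $N(R_F)\cap F$ is contained in $Y$.

Consider a vertex $y\in Y$, and let $L=\overline{\{y\}}$. If $y\in N(R_F)\cap F$, then $L\subseteq F$ by Lemma 3.2(ii). If also $R_F\subseteq L$, the same lemma gives $F=L$. If not, then $R_F$ meets $N(L)$, because $R_F\cup\{y\}$ is connected. The regions $R_F$ are disjoint and $d(L)<k$. So $y$ lies in $N(R_F)\cap F$ for at most $k$ sets $F$, and (8) yields
$$\sum_{F\in\mathcal F}|N(F')\setminus N(R_F)|\le k|Y|.\tag{9}$$

Every vertex of $N(F'')$ lies in $N(F')$ or in some $N(Z_i)$ with $i\in I_1$. If it lies in $N(R_F)$, then it lies in $X\cup(Y\setminus Z)$. Since $|I_1|\le|Y\cap Z|$, it follows from (9) that
$$|U\setminus X|\le|Y\setminus Z|+(k-1)|Y\cap Z|+k|Y|\le2k|Y|.\qquad∎$$

*Proof of Theorem 3.1.* We insert the hull $W$ from Lemma 3.6 into $(T,\mathcal V)$, in the way that Albrechtsen [2] inserts a block.

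Let $\mathcal C$ be the set of components of $G-W$ that are not contained in $Z$. For $C\in\mathcal C$, let $\hat C$ be the union of $C$ and all the sets $Z_i$ for which $N(Z_i)$ meets $C$. For each such $i$ we have $K_i\subseteq C$, since $W$ avoids $Z$, and hence $N(Z_i)\subseteq N[C]$. So each $i$ belongs to at most one $C$, and adding these sets $Z_i$ to $C$ one by one creates no new neighbours. Thus $\hat C$ is small, with $N(\hat C)=N(C)$. If $i$ belongs to no $C\in\mathcal C$, then $N(Z_i)\subseteq W$.

Replace the part of $t$ by $W$. For each $C\in\mathcal C$, add a neighbour $t_C$ of $t$ with part $N[C]\cap V_t$, where $V_t$ denotes the old part. These parts form a star-decomposition of $G[V_t]$. If $N(Z_i)$ meets $C$, move the end $t$ of the edge inducing $(A_i,B_i)$ to $t_C$.

Each old adhesion set $N(Z_i)$ lies in the part at which its edge now ends. So we obtain a tree-decomposition of $G$ in which the old edges induce the same separations as before. The new edge $t_Ct$ induces $s(\hat C)\in P$. The adhesion is therefore still $<k$, and $P$ inhabits the part $W$.

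Do this for all $k$-profiles $P$ at once. They inhabit distinct nodes, and the two ends of an old edge are moved independently. The new decomposition retains all the old separations, so it distinguishes the $k$-profiles efficiently. It is canonical, because the choices of $Q_i$, $K_i$ and $R_F$ served only to verify properties of canonically defined sets. The bound on the junk is that of Lemma 3.6, and $c\le k^2$. ∎

For fixed $k-\kappa$, the factor in Theorem 3.1 is linear in $k$. It cannot be sublinear, even for $(k-1)$-connected graphs, where it equals $4k$.

**Example 3.** Let $k\ge5$. Partition the vertex set $X$ of a complete graph of order $(k-1)(k-3)$ into $k-1$ sets of size $k-3$, and join the $i$th set to a new vertex $y_i$. Add a set $Z$ of two adjacent vertices, both joined to all the $y_i$.

The only non-empty subsets of $V\setminus X$ with fewer than $k$ neighbours are $Z$ and the sets $\{y_i\}$, and these have exactly $k-1$. So the graph is $(k-1)$-connected, $X$ is a $k$-block, and the proper separations in its profile $P$ are $s(Z)$ and the $s(\{y_i\})$. Since $X\cup Z$ is a hull, $j(P)\le2$.

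Replacing $s(Z)$ by its inverse turns $P$ into another $k$-profile $Q$. Indeed, no element of $Q$ lies above $s(Z)$, and the supremum of $s(Z)^*$ with any element of $Q$ either equals $s(Z)^*$ or has order at least $k$.

Every tree-decomposition of adhesion $<k$ that distinguishes $P$ from $Q$ induces $s(Z)$. The part inhabited by $P$ is then a hull avoiding $Z$, so it contains every $y_i$. Its junk has size at least $k-1\ge\frac{k-1}2\,j(P)$.

For arbitrary graphs and $k\ge4$, Example 2 and Theorem 3.1 place the best possible factor between $2k-6$ and $2k^3$. We have not been able to close this gap. Does a factor linear in $k$ suffice for all graphs?

## References

[1] S. Albrechtsen, Optimal trees of tangles: refining the essential parts, arXiv:2304.12078.

[2] S. Albrechtsen, Refining tree-decompositions so that they display the $k$-blocks, arXiv:2403.19585.

[3] J. Carmesin, R. Diestel, M. Hamann and F. Hundertmark, Canonical tree-decompositions of finite graphs I. Existence and algorithms, arXiv:1305.4668.

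[4] J. Carmesin, R. Diestel, M. Hamann and F. Hundertmark, Canonical tree-decompositions of finite graphs II. Essential parts, arXiv:1305.4909.

[5] J. Carmesin and J. P. Gollin, Canonical tree-decompositions of a graph that display its $k$-blocks, *J. Combin. Theory Ser. B* 122 (2017), 1–20.

[6] J. Erde, Refining a tree-decomposition which distinguishes tangles, arXiv:1512.02499.

[7] N. Garg, V. V. Vazirani and M. Yannakakis, Approximate max-flow min-(multi)cut theorems and their applications, *SIAM J. Comput.* 25 (1996), 235–251.

[8] R. E. Gomory and T. C. Hu, Multi-terminal network flows, *J. Soc. Indust. Appl. Math.* 9 (1961), 551–570.

[9] A. A. Klyachko and N. M. Luneva, Invariant systems of representatives, or the cost of symmetry, *Discrete Math.* 344 (2021).

[10] A. A. Klyachko and M. S. Terekhov, Invariant systems of weighted representatives, arXiv:2306.11883.

[11] J. Li, D. Nanongkai, D. Panigrahi, T. Saranurak and S. Yingchareonthawornchai, Vertex connectivity in poly-logarithmic max-flows, arXiv:2104.00104.

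[12] D. Marx, Parameterized graph separation problems, *Theoret. Comput. Sci.* 351 (2006), 394–406.

[13] N. Robertson and P. D. Seymour, Graph minors. X. Obstructions to tree-decomposition, *J. Combin. Theory Ser. B* 52 (1991), 153–190.
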